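\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\pz}{\partial_z}
\newcommand{\pt}{\partial_t}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\nn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Gevrey well-posedness of the MHD boundary layer]{A short proof of the Gevrey well-posedness of the MHD boundary layer system}
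\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Li and Yang that the MHD boundary layer system is locally well-posed for Gevrey index up to $3/2$, in dimensions two and three, with no structural assumption on the data. All the cancellation takes place in one energy inequality for the linearized system. Uniqueness follows from that inequality directly, and existence by Newton's method.
\end{abstract}

\maketitle

\section{Introduction}

Consider an incompressible conducting fluid in the half-space $\Omega=\{(x,z):x\in\R^{d-1},\ z>0\}$, $d=2$ or $3$, bounded by a perfectly conducting wall to which the fluid adheres. When viscosity and resistivity are small and comparable, the flow near the wall is described by the MHD boundary layer system \cite{GP,LXY}. For a vanishing outer flow it reads
\begin{equation}\label{mhd}
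\left\{
\begin{aligned}
&(\pt+u\cdot\nabla+w\pz-\nu\pz^2)u=(f\cdot\nabla+h\pz)f,\\
&(\pt+u\cdot\nabla+w\pz-\mu\pz^2)f=(f\cdot\nabla+h\pz)u,\\
&w=-\int_0^z\nabla\cdot u,\qquad h=-\int_0^z\nabla\cdot f,\\
&(u,\pz f)|_{z=0}=0,\qquad (u,f)|_{z\to\infty}=0,\qquad (u,f)|_{t=0}=(u_0,f_0).
\end{aligned}
\right.
\end{equation}
Here $\nu,\mu>0$ and $\nabla=\nabla_x$. The vectors $u,f\in\R^{d-1}$ are the tangential parts of the velocity and the magnetic field, and $w,h$ are the normal parts. The normal component of the induction equation follows from \eqref{mhd}, by the argument given for \eqref{linh} below. Each of $w$ and $h$ costs one $x$-derivative, and the diffusion acts only in $z$.

For $f=0$ we recover Prandtl's equation. In two dimensions it is well-posed in finite regularity for monotone data \cite{OS,AWXY,MW}. For general data it is well-posed in the analytic class \cite{SC} but linearly ill-posed in Sobolev spaces \cite{GD}. Dietert and G\'erard-Varet \cite{DG} reached Gevrey index $2$ for general data by introducing an auxiliary solution of a transport-diffusion equation, and Li, Masmoudi and Yang \cite{LMY} extended this to three dimensions.

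For the MHD system in two dimensions, a non-vanishing tangential magnetic field gives Sobolev well-posedness \cite{LXY}. Instabilities can return where that field degenerates; see \cite{ZW} and its references. For general data, Li and Yang \cite{LY} proved well-posedness up to Gevrey index $3/2$. Tan and Wu \cite{TW} adapted their method, using paradifferential calculus, to obtain global small solutions in two dimensions with Dirichlet conditions. Our purpose is to give a simpler proof of the theorem of \cite{LY}. We use the spaces of that paper.

\begin{definition}
Fix $\ell\ge1$ and let $\jap z=(1+z^2)^{1/2}$. For $\rho>0$, $\sigma\ge1$ and an integer $N\ge0$, the Banach space $X_{\rho,\sigma,N}$ is defined by the norm
\[
\sup_{\substack{j\le N\\ |\alpha|+j\ge7}}\frac{\rho^{|\alpha|+j-7}}{[(|\alpha|+j-7)!]^\sigma}\norm{\jap z^{\ell+j}\partial_x^\alpha\pz^jv}_{L^2(\Omega)}
+\sup_{\substack{j\le N\\ |\alpha|+j\le6}}\norm{\jap z^{\ell+j}\partial_x^\alpha\pz^jv}_{L^2(\Omega)}.
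\]
\end{definition}

Let $(u_1,f_1)$ be the value of $\pt(u,f)$ at $t=0$ computed from the equations. We call the data \emph{compatible} if $u_0$, $\pz f_0$, $u_1$ and $\pz f_1$ vanish at $z=0$. These conditions are necessary for a solution that is bounded in $X_{\rho,\sigma,4}$, and we need no others.

\begin{theorem}[Li--Yang \cite{LY}]\label{main}
Let $d\in\{2,3\}$, $1<\sigma\le3/2$ and $0<\rho_0\le1$. For all compatible data $(u_0,f_0)\in X_{2\rho_0,\sigma,8}$ there are $T>0$ and $0<\rho<2\rho_0$ such that \eqref{mhd} has exactly one solution in $L^\infty([0,T];X_{\rho,\sigma,4})$.
\end{theorem}

The proof in \cite{LY} closes a nonlinear a priori estimate for $u$, $f$, five auxiliary functions, and up to four time derivatives of each. It draws on \cite{LMY} and other papers for several estimates and for the construction and uniqueness of solutions. Our proof rests on two simplifications.

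First, we estimate only the linearized system. Newton's method tolerates the loss of any fixed number of $x$-derivatives, so the coefficients may be taken smoother than the unknown. This removes the Leibniz sums and the paraproducts, and it lets us treat the normal derivatives afterwards with the heat kernel. Since the system is quadratic, the difference of two solutions solves a linearized system exactly, and the same estimate gives uniqueness.

Second, the magnetic loss of derivatives is handled by one scalar unknown, which measures the failure of the field to be frozen into the fluid. It replaces the two convection terms $(f\cdot\nabla+h\pz)f$ and $(f\cdot\nabla+h\pz)u$ that are estimated in \cite{LY}. The computation is the same for $d=2$ and $d=3$.

The remaining auxiliary functions, and their grading by thirds of a derivative, come from \cite{DG,LMY,LY}; see Remark \ref{credit}. Newton's method on a shrinking scale of spaces is classical (see \cite{Ni}), and a Nash--Moser scheme was applied to the monotone Prandtl equation in \cite{AWXY}. We use Gevrey Fourier weights as in \cite{LO,TW}. No result of these papers is assumed.

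Section \ref{seclin} treats the linearized system, and Section \ref{secnl} deduces Theorem \ref{main}.

\section{Linearized MHD boundary layer}\label{seclin}

Let $U=(u,f)$ and $V=(\tilde u,\tilde f)$ have normal components $(w,h)$ and $(\tilde w,\tilde h)$, defined as in \eqref{mhd}. Put $D=\operatorname{diag}(\nu I,\mu I)$, $B=f\cdot\nabla+h\pz$ and
\[
Q(U,V)=\big((u\cdot\nabla+w\pz)\tilde u-B\tilde f,\ (u\cdot\nabla+w\pz)\tilde f-B\tilde u\big).
\]
The equations in \eqref{mhd} say that $\cN(U):=\pt U-D\pz^2U+Q(U,U)=0$. We have
\begin{equation}\label{taylor}
\begin{gathered}
\cN(U+V)=\cN(U)+\cL_UV+Q(V,V),\\
\cL_UV:=\pt V-D\pz^2V+Q(U,V)+Q(V,U).
\end{gathered}
\end{equation}

\noindent{\bf Notations.} Let $\theta=1/\sigma\in[2/3,1)$, $\Delta=\Delta_x$ and $\Lambda=(1-\Delta)^{1/2}$. Subscripts $t$ and $z$ denote derivatives. Set
\[
\norm v_{H^j_a(\tau)}=\sum_{k\le j}\norm{\jap z^{a+k}e^{\tau\Lambda^\theta}\pz^kv}_{L^2(\Omega)}.
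\]
For functions on $[0,T]\times\Omega$ the radius decreases at a rate $K$, to be chosen:
\[
\nn v_{j,a,\tau}=\operatorname*{ess\,sup}_{0\le t\le T}\Big(\norm{v(t)}_{H^j_a(\tau-Kt)}+\norm{\pt v(t)}_{H^{j-2}_a(\tau-Kt)}\Big),
\]
where the last term is omitted if $j\le1$. We always have $T\le1$ and $KT<\tau\le1$. Since $y^ke^{-\delta y^\theta}\le C_k\delta^{-2k}$ for $y>0$ and $0<\delta\le1$,
\begin{equation}\label{cauchy}
\nn{\Lambda^kv}_{j,a,\tau-\delta}\le C_k\delta^{-2k}\nn v_{j,a,\tau}.
\end{equation}
The letter $C$ denotes constants depending only on $\nu,\mu,\ell,\sigma$ and the number $M$ below. In particular they do not depend on $K$, $T$, $\tau$, $\delta$ or $\eps$.

\subsection{A priori estimate}

We study the problem
\begin{equation}\label{lin}
\cL_UV-\eps\Delta V=F=(F_1,F_2),\qquad(\tilde u,\pz\tilde f)|_{z=0}=0,\qquad V|_{t=0}=0.
\end{equation}
The parameter $\eps\in[0,1]$ is a regularization. The background $U$ need not solve any equation.

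\begin{assumption}\label{ass}
$U$ is real-valued, $(u,\pz f)|_{z=0}=0$, and $\nn{\Lambda^{10}U}_{4,\ell,\tau}\le M$.
\end{assumption}

Write $L_\kappa=\pt+u\cdot\nabla+w\pz-\kappa\pz^2-\eps\Delta$. Define a vertical displacement $\zeta$ by
\begin{equation}\label{zeta}
L_\mu\zeta=\tilde w,\qquad\zeta|_{z=0}=0,\qquad\zeta|_{t=0}=0.
\end{equation}
The unknowns that we estimate are
\begin{equation}\label{good}
\psi=\tilde u+\zeta u_z,\qquad\varphi=\tilde f+\zeta f_z,\qquad q=\pz\zeta,\qquad r=\tilde h-B\zeta.
\end{equation}

\begin{remark}\label{credit}
For $V=\partial_xU$ and $\eps=0$, the functions $-q,\psi,\varphi$ are the functions $\mathcal U,\lambda,\delta$ of \cite{LY}, except that \eqref{zeta} has diffusivity $\mu$ instead of $\nu$. The first two go back to \cite{DG,LMY}. The relation $\tilde h=B\zeta$ is the principal part of the frozen-in law of ideal MHD \cite{FR}. When $d=2$ and $f\ne0$ it can be solved for $\zeta$, to leading order, by dividing by $f$; this is the cancellation of \cite{LXY}. Here we keep its defect $r$ as an unknown.
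\end{remark}

\begin{remark}
Apart from symmetric transport and diffusion, the unknowns \eqref{good} are coupled in a cycle: $\nabla\psi$ drives $q$, then $\nabla q$ drives $r$, and $r$ drives $(\psi,\varphi)$. Two derivatives are lost in three steps. Measuring $(\psi,\varphi)$, $q$, $r$ with $\frac13$, $0$, $-\frac13$ derivatives makes the loss $\frac23$ at each step, and the decreasing radius compensates for this when $\theta\ge\frac23$.
\end{remark}

\begin{theorem}\label{linear}
For each $M$ there are $K\ge1$ and $T_1\in(0,1]$ with the following property. Let $T\le T_1$, $\delta>0$ and $KT<\tau-6\delta$, and let Assumption \ref{ass} hold. If $\nn F_{3,\ell+1,\tau}<\infty$ and $F|_{t=0}=0$, then \eqref{lin} with $\eps=0$ has a solution such that
\[
\nn{\Lambda^{10}V}_{4,\ell,\tau-6\delta}\le CT^{1/4}\delta^{-30}\nn F_{3,\ell+1,\tau}.
\]
\end{theorem}

We prove this in the next three subsections.

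\subsection{Products and commutators}

For functions of $x$ alone and $0\le\tau\le1$, write $\norm v_{(s)}=\norm{\Lambda^se^{\tau\Lambda^\theta}v}_{L^2(\R^{d-1})}$, with real inner product $(\cdot,\cdot)_{(s)}$.

\begin{lemma}\label{xprod}
Let $|s|\le2$ and let $b$ be real-valued. With $\partial_i=\partial_{x_i}$,
\begin{gather}
\norm{bv}_{(s)}\le C\norm b_{(|s|+2)}\norm v_{(s)},\label{prod}\\
\big|(b\partial_iv,v')_{(s)}+(v,b\partial_iv')_{(s)}\big|\le C\norm b_{(6)}\norm v_{(s+\theta/2)}\norm{v'}_{(s+\theta/2)}.\label{comm}
\end{gather}
\end{lemma}

\begin{proof}
Let $m(\xi)=\jap\xi^se^{\tau\jap\xi^\theta}$ and $p=\log m(\xi)-\log m(\eta)$. Peetre's inequality and $\jap\xi^\theta\le\jap\eta^\theta+\jap{\xi-\eta}^\theta$ give $e^{|p|}\le C\jap{\xi-\eta}^{|s|}e^{\tau\jap{\xi-\eta}^\theta}$. Since $\jap\xi^{-2}\in L^2(\R^{d-1})$, Young's inequality gives \eqref{prod}.

Up to a constant factor, the left side of \eqref{comm} is the modulus of
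\[
\iint(\eta_ie^p-\xi_ie^{-p})\,\hat b(\xi-\eta)\,(m\hat v)(\eta)\,\overline{(m\hat v')(\xi)}\,d\xi\,d\eta.
\]
From $|\nabla\log m(\xi)|\le C\jap\xi^{\theta-1}$ and Peetre's inequality we get $|p|\le C\jap\eta^{\theta-1}\jap{\xi-\eta}^{2-\theta}$. Hence
\[
|\eta_ie^p-\xi_ie^{-p}|\le\big(2|\eta||p|+|\xi-\eta|\big)e^{|p|}\le C\jap\xi^{\theta/2}\jap\eta^{\theta/2}\jap{\xi-\eta}^4e^{\tau\jap{\xi-\eta}^\theta},
\]
and Young's inequality applies again.
\end{proof}

Define $W^j_a(\tau)$ like $H^j_a(\tau)$, with $L^\infty_z(L^2_x)$ in place of $L^2(\Omega)$. We omit the radius when it is the same throughout. The Sobolev and Cauchy--Schwarz inequalities in $z$ give, as $\ell\ge1$,
\begin{equation}\label{sob}
\norm v_{W^j_a}\le C\norm v_{H^{j+1}_a},\qquad\Big\Vert\int_0^zv\Big\Vert_{W^j_0}\le C\norm v_{H^j_\ell}.
\end{equation}
We now separate the terms containing $\pz V$:
\[
Q(U,V)+Q(V,U)=\cB_U\pz V+\cC_UV,\qquad\cB_U=\begin{pmatrix}wI&-hI\\-hI&wI\end{pmatrix}.
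\]

\begin{lemma}\label{bil}
At any radius in $[0,1]$ and for $j\le7$,
\begin{equation}\label{bil0}
\norm{\cB_UW}_{H^j_{\ell+1}}\le C\norm{\Lambda^3U}_{H^j_\ell}\norm W_{H^j_{\ell+1}},\qquad
\norm{\cC_UV}_{H^j_{\ell+1}}\le C\norm{\Lambda^3U}_{H^{j+1}_\ell}\norm{\Lambda V}_{H^j_\ell}.
\end{equation}
For $j\le3$,
\begin{equation}\label{bil1}
\begin{aligned}
\nn{\cB_UW}_{j,\ell+1,\tau}&\le C\nn{\Lambda^3U}_{4,\ell,\tau}\nn W_{j,\ell+1,\tau},\\
\nn{\cC_UV}_{j,\ell+1,\tau}&\le C\nn{\Lambda^3U}_{4,\ell,\tau}\nn{\Lambda V}_{j,\ell,\tau}.
\end{aligned}
\end{equation}
In particular $\nn{Q(V,V)}_{3,\ell+1,\tau}\le C\nn{\Lambda^3V}_{4,\ell,\tau}^2$.
\end{lemma}

\begin{proof}
By \eqref{prod} with $s=0$ and Leibniz's rule in $z$, we have $\norm{bv}_{H^j_{a+a'}}\le C\norm{\Lambda^2b}_{W^j_a}\norm v_{H^j_{a'}}$, and $\Lambda^2$ may be placed on $v$ instead of $b$. We always place it on the factor coming from $U$. For $\cB_UW$, put $w,h$ in $W^j_0$. The terms of $\cC_UV$ have the form $U\nabla V$, $V\nabla U$, $\tilde wU_z$ or $\tilde hU_z$. In the first two, put $U$ or $\nabla U$ in $W^j_1$. In the last two, put $\tilde w,\tilde h$ in $W^j_0$ and $U_z$ in $H^j_{\ell+1}$. Then \eqref{sob} gives \eqref{bil0}. For \eqref{bil1}, when $j\ge2$, also differentiate the products in $t$ and use \eqref{bil0} with $j-2$. Finally, $2Q(V,V)=\cB_V\pz V+\cC_VV$.
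\end{proof}

\subsection{Tangential derivatives}

The following proposition contains the cancellation.

\begin{proposition}\label{key}
For each $M$ there is $K\ge1$ with the following property. Let Assumption \ref{ass} hold, let $0<\eps\le1$, and let $\nn F_{0,\ell,\tau}<\infty$. Then \eqref{lin} has a solution with
\begin{equation}\label{class}
\jap z^\ell e^{(\tau-Kt)\Lambda^\theta}V\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)).
\end{equation}
Every such solution satisfies, for $KT<\tau'<\tau$,
\begin{equation}\label{keyest}
\nn V_{0,\ell,\tau'}^2+\int_0^T\norm{\pz V}_{H^0_\ell(\tau'-Kt)}^2\,dt\le C\nn{\Lambda F}_{0,\ell,\tau'}^2.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Construction of $V$ and $\zeta$.} For the weighted function $y$ in \eqref{class}, problem \eqref{lin} takes the form
\[
\pt y-\eps\Delta y-D\pz^2y=P(t)y+g,\qquad y(0)=0,
\]
with the same boundary conditions. Here $g\in L^2((0,T)\times\Omega)$, and $P(t):H^1(\Omega)\to L^2(\Omega)$ is bounded uniformly in $t$ by \eqref{bil0}. For $P=0$ the spectral theorem gives a solution in the space \eqref{class}, with $\norm y_{L^\infty H^1}\le C_\eps\norm g_{L^2L^2}$. The general case follows by contraction on successive short time intervals.

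Given a solution $V$ in this class, the same argument gives a function $q$ in the class \eqref{class} with
\begin{equation}\label{qeq}
L_\mu q+w_zq+u_z\cdot\nabla\int_0^zq=-\nabla\cdot\tilde u,\qquad q_z|_{z=0}=0,\qquad q|_{t=0}=0.
\end{equation}
Put $\zeta=\int_0^zq$. Then $L_\mu\zeta-\tilde w$ vanishes at $z=0$, and its $z$-derivative vanishes by \eqref{qeq}. So \eqref{zeta} holds. The unknowns \eqref{good} vanish at $t=0$, and the boundary conditions on $U$ and $V$ give
\begin{equation}\label{bc}
\psi=\varphi_z=q_z=r=0\qquad\text{at }z=0.
\end{equation}
From now on we work at the radius $\tau'-Kt$. There, by \eqref{cauchy}, we have arbitrarily many $x$-derivatives to spare, which justifies the computations below.

\smallskip
\emph{Step 2. The equations.} Written out, \eqref{lin} is
\begin{align}
L_\nu\tilde u-B\tilde f+\tilde wu_z-\tilde hf_z&=F_1-\tilde u\cdot\nabla u+\tilde f\cdot\nabla f,\label{linu}\\
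L_\mu\tilde f-B\tilde u+\tilde wf_z-\tilde hu_z&=F_2-\tilde u\cdot\nabla f+\tilde f\cdot\nabla u.\label{linf}
\end{align}
The bilinear terms in \eqref{linf} form the tangential part of the sum of Lie brackets
\[
[(u,w),(\tilde f,\tilde h)]+[(\tilde u,\tilde w),(f,h)].
\]
A bracket of divergence-free fields tangent to the wall is again such a field. Hence $-\int_0^z\nabla\cdot$ maps its tangential part to its normal part. Applying this operator to \eqref{linf} and using $\tilde f_z|_{z=0}=0$, we obtain, with $F_3=-\int_0^z\nabla\cdot F_2$,
\begin{equation}\label{linh}
L_\mu\tilde h-B\tilde w=F_3-\tilde u\cdot\nabla h-\tilde wh_z+\tilde f\cdot\nabla w+\tilde hw_z.
\end{equation}
The product rule $L_\kappa(ab)=aL_\kappa b+bL_\kappa a-2\kappa a_zb_z-2\eps\nabla a\cdot\nabla b$ gives
\[
L_\mu B\zeta-BL_\mu\zeta=(L_\mu f-Bu)\cdot\nabla\zeta+(L_\mu h-Bw)q-2\mu(f_z\cdot\nabla q+h_zq_z)-2\eps J,
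\]
where $J=\sum_i(\partial_if\cdot\nabla\partial_i\zeta+\partial_ih\,\partial_iq)$. We use these two identities in \eqref{linu}--\eqref{linh}, together with $L_\mu\zeta=\tilde w$ and $L_\nu\zeta=\tilde w+(\mu-\nu)q_z$. In \eqref{qeq} we substitute $\nabla\cdot\tilde u+u_z\cdot\nabla\zeta=\nabla\cdot\psi-\zeta\nabla\cdot u_z$. The result is
\begin{equation}\label{sys}
\left\{
\begin{aligned}
L_\nu\psi-B\varphi&=F_1+R_1-2\eps(\nabla\zeta\cdot\nabla)u_z,\\
L_\mu\varphi-B\psi&=F_2+R_2-2\eps(\nabla\zeta\cdot\nabla)f_z,\\
L_\mu q&=R_3,\\
L_\mu r&=F_3+R_4+2\eps J,
\end{aligned}
\right.
\end{equation}
where
\begin{align*}
R_1&=rf_z+(\mu-\nu)q_zu_z-2\nu qu_{zz}+\zeta(L_\nu u_z-Bf_z)-\tilde u\cdot\nabla u+\tilde f\cdot\nabla f,\\
R_2&=ru_z-2\mu qf_{zz}+\zeta(L_\mu f_z-Bu_z)-\tilde u\cdot\nabla f+\tilde f\cdot\nabla u,\\
R_3&=-\nabla\cdot\psi+\zeta\nabla\cdot u_z-w_zq,\\
R_4&=2\mu(f_z\cdot\nabla q+h_zq_z)-(L_\mu f-Bu)\cdot\nabla\zeta-(L_\mu h-Bw)q\\
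&\qquad-\tilde u\cdot\nabla h-\tilde wh_z+\tilde f\cdot\nabla w+\tilde hw_z.
\end{align*}

\emph{Step 3. The right-hand sides.} Since $\zeta$ and $r$ do not decay in $z$, we use two weights:
\[
\norm v_s=\norm{\Lambda^sv}_{H^0_\ell(\tau'-Kt)},\qquad|v|_s=\norm{\Lambda^sv}_{H^0_{-1}(\tau'-Kt)}.
\]
We have $|v|_s\le\norm v_s$ and, by \eqref{sob}, $|\int_0^zv|_s\le C\norm v_s$.

Call a coefficient $b$ \emph{bounded} if multiplication by $b$ has norm at most $C$ for both norms and all $|s|\le2$. Call it \emph{decaying} if moreover $\norm{bv}_s\le C|v|_s$. By Assumption \ref{ass}, \eqref{sob} and \eqref{prod}, the functions $U,U_t,w,h,h_t$ are bounded and $U_z,U_{zz},U_{zzz},U_{tz}$ are decaying. The same holds for their first and second $x$-derivatives. Hence every coefficient in \eqref{sys} is bounded, and those multiplying $r$, $\zeta$ or $\nabla\zeta$ in the first three equations are decaying. In the same way, \eqref{good} gives
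\begin{equation}\label{back}
\norm V_s\le\norm{(\psi,\varphi)}_s+C\norm q_s\quad(|s|\le2),\qquad\norm{V_z}_0\le\norm{(\psi_z,\varphi_z)}_0+C\norm q_0.
\end{equation}
Define
\[
E_\gamma=\norm{(\psi,\varphi)}_{\gamma+1/3}^2+\norm q_\gamma^2+|r|_{\gamma-1/3}^2,\qquad
Y^2=\norm{(\psi_z,\varphi_z)}_{1/3}^2+\norm{q_z}_0^2+|r_z|_{-1/3}^2,
\]
and put $X^2=E_{\theta/2}$ and $Z^2=E_1$. Because $\theta\ge2/3$,
\begin{equation}\label{third}
\norm{(\psi,\varphi)}_{2/3}+\norm q_{1/3}+|r|_0\le CX.
\end{equation}
Consequently $\norm V_{1/3}+|\zeta|_{1/3}+|(\tilde w,\tilde h)|_{-2/3}\le CX$. Reading off the terms of $R_1,\dots,R_4$, we find
\begin{equation}\label{rem}
\norm{R_1}_0+\norm{R_2}_0+\norm{R_3}_{-1/3}+|R_4|_{-2/3}\le C(X+Y).
\end{equation}
Also $\norm F_0+|F_3|_{-2/3}\le C\norm F_1$, and by interpolation
\begin{equation}\label{epsterm}
\norm{(\nabla\zeta\cdot\nabla)U_z}_{-2/3}+|J|_{-4/3}\le C\norm q_{2/3}\le CX^{1/2}Z^{1/2}.
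\end{equation}

\emph{Step 4. The energy inequality.} Take the inner products of the four equations \eqref{sys} with $\psi,\varphi,q,r$, in the respective norms that make up $E_0$, and add them.

The time derivatives give $\frac12E_0'+KX^2$, and the terms $-\eps\Delta$ give $\eps(Z^2-E_0)$. By \eqref{bc}, the terms $-\kappa\pz^2$ give at least $\min(\nu,\mu)Y^2-CXY$, where the error comes from differentiating the weights. The terms with $w\pz$ and $h\pz$ are at most $CXY$ in absolute value. By \eqref{comm} at each fixed $z$, the terms with $u\cdot\nabla$ are at most $CX^2$ in absolute value, and so is the sum of the two terms with $f\cdot\nabla$.

On the right-hand sides we use $|(v,v')_s|\le\norm v_{s-\gamma}\norm{v'}_{s+\gamma}$ and its analogue for $|\cdot|_s$. We take $\gamma=1/3$ for the terms $R_i$ and $F_i$, and $\gamma=1$ for the terms containing $\eps$. By \eqref{third}--\eqref{epsterm},
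\[
\tfrac12E_0'+KX^2+\min(\nu,\mu)Y^2+\eps Z^2\le CX\big(X+Y+\norm F_1\big)+C\eps X^{1/2}Z^{3/2}.
\]
By Young's inequality, if $K$ is large enough in terms of $C$, then
\[
E_0'+\min(\nu,\mu)Y^2\le\norm F_1^2.
\]
Since $E_0(0)=0$, integration in time and \eqref{back} give \eqref{keyest}.
\end{proof}

From now on $K$ is the constant of Proposition \ref{key}.

\subsection{Normal and time derivatives}

Let $S(t)=e^{tD\pz^2}$, with the Dirichlet condition on the velocity components and the Neumann condition on the magnetic ones. Put $\cS\Phi(t)=\int_0^tS(t-t')\Phi(t')\,dt'$.

\begin{lemma}\label{heat}
Let $0\le j\le3$, and suppose $\Phi|_{t=0}=0$ if $j\ge2$. Then
\[
\nn{\pz\cS\Phi}_{j,\ell+1,\tau}\le CT^{1/4}\nn\Phi_{j,\ell+1,\tau},\qquad\nn{\cS\Phi}_{j+1,\ell,\tau}\le C\nn\Phi_{j,\ell+1,\tau}.
\]
For $j\ne1$, the second inequality also holds with the factor $T^{1/4}$.
\end{lemma}

\begin{proof}
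Each component of $S(t)v$ is the convolution of a Gaussian $\Gamma_t(z)$ with the odd or even extension $v^*$ of that component. For fixed $b\ge0$ and $0<t\le1$,
\[
\norm{\jap z^b\Gamma_t}_{L^1}\le C,\qquad\norm{\jap z^b\pz\Gamma_t}_{L^1}\le Ct^{-1/2},\qquad\norm{\jap z^b\pz\Gamma_t}_{L^2}\le Ct^{-3/4}.
\]
For $k\ge1$ write $\pz^kS(t)v=\pz\Gamma_t*\pz^{k-1}v^*$. The derivative $\pz v^*$ is an extension of $v_z$, plus the mass $2v|_{z=0}$ at the origin in the odd case. If $v$ vanishes near $z=0$, no masses arise in any derivative. The inequalities of Peetre and Young therefore give, for fixed $a\ge0$,
\begin{equation}\label{smooth}
\norm{S(t)v}_{H^{j+1}_a}\le Ct^{-3/4}\norm v_{H^j_{a+1}}\qquad\text{if $j\le1$, or if $v$ vanishes near $z=0$.}
\end{equation}

Normalize $\nn\Phi_{j,\ell+1,\tau}=1$. All norms at time $t$ are taken at radius $\tau-Kt$. This radius decreases, so \eqref{smooth} can be integrated in time. For $j\le1$ we get $\norm{\cS\Phi}_{H^{j+1}_\ell}\le CT^{1/4}$. For $j=1$ the equation $\pt\cS\Phi=D\pz^2\cS\Phi+\Phi$ gives in addition $\norm{\pt\cS\Phi}_{H^0_\ell}\le C$. This proves the lemma for $j\le1$.

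Let $j\in\{2,3\}$. Since $\Phi|_{t=0}=0$, we have $\pt\cS\Phi=\cS\Phi_t$, and so $\norm{\pt\cS\Phi}_{H^{j-1}_\ell}\le CT^{1/4}$ by \eqref{smooth}. It remains to show that $\norm{\cS\Phi}_{H^{j+1}_\ell}\le CT^{1/4}$. Fix a smooth compactly supported $\chi(z)$ equal to $1$ near $0$. The contribution of $(1-\chi)\Phi$ is covered by \eqref{smooth}, and so is the $H^1_\ell$ norm of $\cS(\chi\Phi)$. For the higher derivatives, write
\[
D\pz^2\cS(\chi\Phi)=\cS(\chi\Phi_t)-\chi\Phi.
\]
Weights are harmless on the support of $\chi$. Thus \eqref{smooth} bounds the first term by $CT^{1/4}$ in $H^{j-1}_{\ell+2}$. For the second, $\Phi(t)=\int_0^t\Phi_t$ has norm at most $T$ in $H^{j-2}_{\ell+1}$, and interpolation gives
\[
\norm{\chi\Phi}_{H^{j-1}_{\ell+2}}\le C\norm\Phi_{H^{j-2}_{\ell+1}}^{1/2}\norm\Phi_{H^j_{\ell+1}}^{1/2}\le CT^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
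Normalize $\nn F_{3,\ell+1,\tau}=1$. The solutions $V^\eps$ of Proposition \ref{key} satisfy
\[
V^\eps=\cS\big(F+\eps\Delta V^\eps-\cB_U\pz V^\eps-\cC_UV^\eps\big).
\]
By \eqref{keyest} with $\tau'=\tau-\delta$ and by \eqref{cauchy}, they have a weak limit $V$ along a sequence $\eps\to0$. It satisfies
\[
\nn V_{0,\ell,\tau-\delta}\le C\delta^{-2},\qquad V=\cS\Phi,\qquad\Phi:=F-\cB_U\pz V-\cC_UV\in L^2((0,T)\times\Omega).
\]
In particular
\begin{equation}\label{volt}
(I+\cB_U\pz\cS)\Phi=F-\cC_UV.
\end{equation}
The operator $\cB_U\pz\cS$ has norm at most $CT^{1/2}$ on $L^2((0,T)\times\Omega)$, because $\cB_U$ is bounded and $\norm{\pz\Gamma_t}_{L^1}\le Ct^{-1/2}$. By \eqref{bil1} and Lemma \ref{heat}, it has norm at most $CT^{1/4}$ for $\nn\cdot_{j,\ell+1,\tau'}$ whenever $j\le3$ and $KT<\tau'\le\tau$. For $j\ge2$ this is understood on the functions that vanish at $t=0$, a class which the operator preserves. Choose $T_1$ so that all these norms are at most $1/2$.

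Then $\Phi$ is the sum of the Neumann series for \eqref{volt}, and the series converges in each of these norms in which $F-\cC_UV$ is finite. Note that $F$ and $V$ vanish at $t=0$. Lemma \ref{heat}, \eqref{bil1} and \eqref{cauchy} now give, successively for $j=0,1,2,3$,
\[
\nn V_{j+1,\ell,\tau-(j+2)\delta}\le C\nn{F-\cC_UV}_{j,\ell+1,\tau-(j+2)\delta}\le C\big(1+\delta^{-2}\nn V_{j,\ell,\tau-(j+1)\delta}\big),
\]
with an extra factor $T^{1/4}$ in the last step. Hence $\nn V_{4,\ell,\tau-5\delta}\le CT^{1/4}\delta^{-10}$, and one more use of \eqref{cauchy} gives the stated bound. The equation and the boundary conditions hold because $V=\cS\Phi$.
\end{proof}

\section{2D and 3D MHD boundary layer}\label{secnl}

We first compare the two scales of spaces.

\begin{lemma}\label{spaces}
For each $\rho>0$ there is $\tau>0$ such that $X_{\rho,\sigma,N}$ embeds continuously in $H^N_\ell(\tau)$. For each $\tau>0$, the space $H^N_\ell(\tau)$ embeds continuously in $X_{\rho,\sigma,N}$ for all small $\rho$.
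\end{lemma}

\begin{proof}
A unit vector $v$ of $X_{\rho,\sigma,N}$ satisfies $\norm{\Lambda^mv}_{H^N_\ell(0)}\le A^mm^{\sigma m}$ for $m\ge1$, with $A$ independent of $v$ and $m$. Taking $m=\lceil k\theta\rceil$ gives $\norm{\Lambda^{k\theta}v}_{H^N_\ell(0)}\le A_1^{k+1}k!$. So the series for $e^{\tau\Lambda^\theta}v$ converges when $\tau<1/A_1$. Conversely, raising $y^m/m!\le e^y$ to the power $\sigma$, with $y=\tau\jap\xi^\theta/\sigma$, gives $\jap\xi^m\le(\sigma/\tau)^{\sigma m}(m!)^\sigma e^{\tau\jap\xi^\theta}$. Since $(m+7)!\le2^{m+7}\,7!\,m!$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $U_0=(u_0,f_0)$ and $U_1=(u_1,f_1)=D\pz^2U_0-Q(U_0,U_0)$. By Lemma \ref{spaces} and \eqref{bil0}, after decreasing the radius we find $\tau_0\in(0,1]$ such that $\Lambda^{10}U_0$ and $\Lambda^{10}U_1$ belong to $H^6_\ell(\tau_0)$. Set
\[
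M=1+\norm{\Lambda^{10}U_0}_{H^4_\ell(\tau_0)}+2\norm{\Lambda^{10}U_1}_{H^4_\ell(\tau_0)}.
\]
Take $K$ and $T_1$ from Theorem \ref{linear}, and let $T\le\min(T_1,\tau_0/(4K))$.

The function $U^0=U_0+tU_1$ satisfies the boundary conditions, by compatibility, and we have $\nn{\Lambda^{10}U^0}_{4,\ell,\tau_0}\le M-1$. Its residual
\[
\cN(U^0)=t\big(Q(U_0,U_1)+Q(U_1,U_0)-D\pz^2U_1\big)+t^2Q(U_1,U_1)
\]
vanishes at $t=0$. By \eqref{bil0}, the norm $\nn{\cN(U^0)}_{3,\ell+1,\tau_0}$ is bounded independently of $T$.

Put $\tau_n=\frac{\tau_0}2(1+2^{-n})$. Given $U^n$, apply Theorem \ref{linear} with $\tau=\tau_n$ and $6\delta=\tau_n-\tau_{n+1}$ to solve
\[
\cL_{U^n}V^n=-\cN(U^n),\qquad\text{and set}\qquad U^{n+1}=U^n+V^n.
\]
By \eqref{taylor}, $\cN(U^{n+1})=Q(V^n,V^n)$, which again vanishes at $t=0$. Let $e_n=\nn{\Lambda^{10}V^n}_{4,\ell,\tau_{n+1}}$. As long as $e_0+\dots+e_n\le1$, the function $U^{n+1}$ satisfies Assumption \ref{ass} at radius $\tau_{n+1}$, and the iteration continues. Theorem \ref{linear} and Lemma \ref{bil} give
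\[
e_0\le C_1T^{1/4},\qquad e_{n+1}\le C_12^{30n}e_n^2,
\]
with $C_1\ge1$ independent of $n$ and $T$. Decrease $T$ so that $\beta=C_1T^{1/4}$ satisfies $2^{30}C_1\beta\le1$. By induction $e_n\le2^{-30n}\beta$, so the partial sums of the $e_n$ never exceed $1$.

Hence $U^n$ converges to some $U$ in the norm $\nn{\Lambda^{10}\,\cdot\,}_{4,\ell,\tau_0/2}$, and $\cN(U)=\lim Q(V^n,V^n)=0$. The limit satisfies the initial and boundary conditions. Since $KT\le\tau_0/4$, it is bounded in $H^4_\ell(\tau_0/4)$. By Lemma \ref{spaces}, $U\in L^\infty([0,T];X_{\rho,\sigma,4})$ for all small $\rho$.

\smallskip
\emph{Uniqueness.} Let $U$ and $U'$ be two solutions in $L^\infty([0,T];X_{\rho,\sigma,4})$ with the same data. By Lemma \ref{spaces}, \eqref{bil0} and the equation, there are $\tau\in(0,1]$ and $M$ such that
\[
\norm{\Lambda^{10}U(t)}_{H^4_\ell(\tau)}+\norm{\Lambda^{10}\pt U(t)}_{H^2_\ell(\tau)}\le M\qquad\text{for almost every }t\in[0,T],
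\]
and likewise for $U'$. Take $K$ from Proposition \ref{key}, and work first on $[0,T']$ with $T'=\min(T,\tau/(4K))$. The average $\bar U=(U+U')/2$ satisfies Assumption \ref{ass}. The difference $V=U-U'$ belongs to the class \eqref{class} and solves $\cL_{\bar U}V=0$, because $Q$ is bilinear. So for every $\eps\in(0,1]$ it solves \eqref{lin} with $F=-\eps\Delta V$, and \eqref{keyest} gives
\[
\nn V_{0,\ell,\tau/2}\le C\eps\nn{\Lambda^3V}_{0,\ell,\tau/2}.
\]
Letting $\eps\to0$ shows that $V=0$ on $[0,T']$. The length $T'$ does not depend on the starting time, so finitely many repetitions cover $[0,T]$.
\end{proof}

\begin{remark}
The solution is $C^\infty$ up to the wall for $t>0$. Indeed, $U$, $U_z$ and all their $x$-derivatives are H\"older continuous in $(t,z)$. Regard $x$ as a parameter in $\pt U-D\pz^2U=-Q(U,U)$. Each application of the local Schauder estimates for the heat equation on a half-line then gains one order of parabolic regularity, for all $x$-derivatives at once.
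\end{remark}

\end{document}
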